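\documentclass[11pt,leqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[all]{xy}

\def\kfield{\mathbf k}
\def\P{{\mathcal{P}}}
\def\Q{{\mathcal{Q}}}
\def\T{{\mathcal{T}}}
\def\R{{\mathbb R}}
\def\Fp{{\mathbb F}_p}
\DeclareMathOperator{\Map}{Map}
\def\sh{{\mathrm{sh}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{The little discs operads without symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the symmetric group actions on the little $d$-discs operad, $2\leq d\leq\infty$, are redundant: a morphism of shuffle operads to a reduced operad is equivariant, up to a contractible choice. We deduce that infinite loop spaces are recognized by one finite complex in each arity. We also prove that, in characteristic $p$ and for finite $d$, the little $d$-discs operad is formal as a shuffle operad in arities at most $n$ if and only if $n\leq (p-1)(d-1)+2$.
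\end{abstract}

\section*{Introduction}

A topological operad is formal over a field when its chains can be joined to its homology by quasi-isomorphisms of operads. In characteristic zero the little $d$-discs operad is formal, by the work of Tamarkin \cite{Tam}, Kontsevich \cite{Kon} and Lambrechts and Voli\'c \cite{LV}, whereas Livernet found in \cite{Liv} a Massey operadic product obstructing the formality of the Swiss-cheese operad. In characteristic $p$ both operads fail to be formal for a cruder reason. The symmetric group $S_p$ acts freely on the space of configurations of $p$ points, and a free action on a finite-dimensional manifold cannot be formal (see \cite[Remark 6.9]{CH}, and \cite[Section 4]{Liv} for $p=2$). Boavida de Brito and Horel proved in \cite{BH} that the little discs operad is formal in arities below $p$. One may thus suspect that the symmetric groups alone are to blame.

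There are two standard ways to forget the symmetric groups. A planar operad only remembers compositions along intervals of inputs. A shuffle operad, in the sense of Dotsenko and Khoroshkin \cite{DK}, remembers one composition for every subset of the inputs. It carries no group action, but it retains enough to compute free operads and bar constructions.

\medskip

In this note, we prove that for the little discs operad the second way loses nothing. Let $2\leq d\leq \infty$ and let $\Q$ be an operad with a single operation in arities $0$ and $1$. Then the space of morphisms from the little $d$-discs operad to $\Q$ is weakly equivalent to the space of morphisms between the underlying shuffle operads (Theorem \ref{T:main}). We draw two consequences.

The first concerns $d=\infty$. Stasheff's associahedra \cite{Sta} recognize loop spaces by means of one finite complex in each arity, whereas the spaces of an $E_\infty$-operad are necessarily infinite-dimensional. We show that finite complexes of trees nevertheless recognize infinite loop spaces, with no equivariance condition (Theorem \ref{T:loop}).

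The second concerns formality. For all finite $d\geq2$ and all primes $p$, forgetting the symmetric groups postpones the failure of formality from arity $p$ to arity exactly $(p-1)(d-1)+3$ (Theorem \ref{T:formal}). We do not settle the question of planar formality raised in \cite{LV} and \cite{BH}, since a planar quasi-isomorphism need not respect the other compositions. In that direction, Salvatore proved planar non-formality for $d=p=2$ in \cite{SalPlanar}, and Marino and Salvatore proved non-formality as a multiplicative operad for $d=3$, $p=2$ in \cite{MS}.

The closest earlier result to Theorem \ref{T:main} is due to Horel, Krannich and Kupers \cite{HKK}, who show that the operation of arity zero can be forgotten when the symmetric groups are kept. Our proof uses a tower of the kind studied by G\"oppl and Weiss \cite{GW}, and an ordered version of the argument by which Beilinson and Drinfeld contract the Ran space \cite[3.4.1]{BD}. The complexes of trees are those of Boardman and Vogt \cite{BV}. They also appear in Robinson's obstruction theory for $E_\infty$-structures \cite{Rob}, where they are multiplied by $ES_n$; we show that this factor can be dropped.

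The first section fixes the notation and the second contains the geometric input. The main theorem is proved in the third section. The last two sections treat infinite loop spaces and formality.

\section{Shuffle operads and the little discs operad}

\subsection{Reduced operads}
We work with compactly generated spaces and index operads by finite sets. An operad $\P$ has a space $\P(S)$ for every finite set $S$, functorial in bijections, and for every non-empty subset $I\subset S$ a composition
$$\circ_I:\P(S/I)\times\P(I)\longrightarrow\P(S),$$
where $S/I$ is obtained by collapsing $I$ to one element. We call $\P$ \emph{reduced} if $\P(S)$ is a point for $|S|\leq1$. Inserting the operation of arity zero then defines restriction maps $x\mapsto x|_T$ from $\P(S)$ to $\P(T)$, for $T\subset S$. They satisfy
\begin{equation}\label{E:res}
(x\circ_I y)|_T=x|_{T/I}\circ_{T\cap I}y|_{T\cap I},
\end{equation}
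where $T/I$ is the image of $T$ in $S/I$. The right-hand side is $x|_T$ if $|T\cap I|\leq 1$, and it is $y|_T$ if $T\subset I$.

A reduced operad $\Q$ is \emph{fibrant} if the maps
$$\Q(S)\longrightarrow M\Q(S)=\lim_{T\subsetneq S}\Q(T)$$
are Serre fibrations. This is fibrancy in the Reedy model structure (see \cite[Section II.8.4]{Fre} and \cite{DFT}). In particular, every reduced operad is weakly equivalent to a fibrant one.

\subsection{Shuffle operads}
A \emph{shuffle operad} has a space $\P(S)$ for every non-empty, finite, totally ordered set $S$, functorial in order-preserving bijections only. It has associative and unital compositions $\circ_I$ as above, for all non-empty subsets $I$. The set $S/I$ is ordered by putting $I$ at the place of its least element. Thus a shuffle operad is a sequence of spaces $\P(n)$, $n\geq 1$, with compositions and with no group action. Every reduced operad has an underlying shuffle operad. Shuffle operads in chain complexes are defined in the same way.

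\subsection{The Fulton-MacPherson operad}\label{S:FM}
Let $2\leq d<\infty$. Our model for the little $d$-discs operad is the Fulton-MacPherson operad $F=F_d$, which is reduced. For $|S|\geq2$, the space $F(S)$ compactifies the space of configurations $(x_s)_{s\in S}$ in $\R^d$ modulo translations and positive dilations. The functions
$$\theta_{ab}=\frac{x_b-x_a}{||x_b-x_a||}\in S^{d-1},\qquad \delta_{abc}=\frac{||x_b-x_a||}{||x_c-x_a||}\in[0,\infty]$$
extend continuously to it. We use the following facts from \cite[Chapter 5]{LV}.

\begin{itemize}
\item[(F1)] The space $F(S)$ is a compact semi-algebraic manifold, on which the permutations of $S$ act freely. Its interior is the configuration space. Its boundary $\partial F(S)$ is the union of \emph{faces}, one for each $I\subset S$ with $2\leq|I|<|S|$, and $\circ_I$ is a homeomorphism onto the face $I$. Several faces meet if and only if their subsets are pairwise nested or disjoint, that is, form a tree with set of leaves $S$. Their intersection is then the product of the $F(S_v)$, where $S_v$ is the set of incoming edges of the vertex $v$.
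\item[(F2)] For $K\subset S$ with $|K|\geq 2$, the restriction $F(S)\to F(K)$ is a locally trivial bundle whose fibres are compact manifolds with boundary. The fibrewise boundary is the union of the faces $I$ such that $|I\cap K|\leq1$ or $K\subset I$.
\end{itemize}

By (F1), every point of $F(S)$ is in a unique way the composite, along a tree, of interior points $x_v\in F(S_v)$. When $S$ is ordered, the edges in $S_v$ are ordered by their least leaves. We put $F_\infty=\bigcup_d F_d$. This is an $E_\infty$-operad.

\subsection{Spaces of morphisms}
We denote by $\Map(\P,\Q)$ the space of morphisms of reduced operads, and by $\Map_\sh(\P,\Q)$ the space of morphisms of shuffle operads. By (F1), the operad $F_d$ is built by attaching the spaces $F_d(S)$ freely along their boundaries, one arity at a time. Hence it is cofibrant, both as a reduced operad and as a shuffle operad, for $2\leq d\leq\infty$ (compare \cite{SalSum}). So when $\Q$ is fibrant, $\Map(F_d,\Q)$ and $\Map_\sh(F_d,\Q)$ are the derived mapping spaces.

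\section{Configurations with marked points}

In this section we fix $k\geq2$ and put $K=\{1,\ldots,k\}$. We glue the spaces $F(S)$, for ordered sets $S$ containing $K$, and we show that the result has the homotopy type of $F(K)$.

\subsection{Reduced words}
Let $d$ be finite and consider words whose letters are points of the sphere $\R^d\cup\{\infty\}$. The \emph{reduction} of a word is obtained by erasing every letter $\infty$ and every letter that has already occurred to its left. Let $L_n$ be the quotient of $(\R^d\cup\{\infty\})^n$ in which words with the same reduction are identified.

This equivalence relation is closed. Indeed, let $u_j\to u$ and $v_j\to v$, where $u_j$ and $v_j$ have the same reduction $r_j$. After passing to a subsequence, the erased positions and the reasons for erasing them do not depend on $j$, and $r_j$ converges to a word $r$. Both $u$ and $v$ are obtained from $r$ by inserting letters $\infty$ and repetitions of earlier letters, so they have the same reduction. Hence $L_n$ is compact Hausdorff.

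Let $L$ be the union of the $L_n$. Concatenation makes it a monoid, in which $ww=w$ for every $w$. It is path-connected, because letters can be moved to $\infty$.

\begin{prop}\label{P:words}
Let $y_1,\ldots,y_k\in\R^d$. The subspace $W\subset L$ of words containing all the letters $y_i$ is weakly contractible.
\end{prop}

\begin{proof}
The subspace $W$ is a two-sided ideal of $L$. Using paths in $L$ that end at the empty word, we can join $ww'$ inside $W$ to $w$ and to $w'$, for all $w,w'\in W$. So $W$ is path-connected.

Choose $e\in W$ and put $\lambda(w)=ew$ and $\rho(w)=we$. These self-maps of $W$ fix $e$ and are idempotent. A path in $L$ from $e$ to the empty word makes them freely homotopic to the identity. Hence they induce idempotent automorphisms of $\pi_i(W,e)$, that is, the identity. The product $W\times W\to W$ sends $(\alpha,\beta)\in\pi_i\times\pi_i$ to $\rho_*\alpha\cdot\lambda_*\beta=\alpha\beta$, and its composite with the diagonal is the identity of $W$. Therefore $\alpha=\alpha^2$ for every $\alpha$, and $\pi_i(W,e)$ is trivial.
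\end{proof}

\subsection{The space $B$}\label{S:B}
A \emph{marked set} is a finite ordered set $S$ together with an injection $K\to S$, taken up to isomorphism. The injection need not be monotone. We identify $K$ with its image and call its elements the marks. A subset $I\subset S$ with $2\leq|I|<|S|$ is \emph{inessential} if $|I\cap K|\leq1$ or $K\subset I$, and \emph{essential} otherwise. We write $\partial'F(S)$ for the union of the inessential faces.

Let $B$ be the quotient of the disjoint union of the $F(S)$, over all marked sets, by the relations
\begin{equation}\label{E:glue}
x\circ_I y\sim x\in F(S/I)\quad\text{if }|I\cap K|\leq1,\qquad\qquad x\circ_I y\sim y\in F(I)\quad\text{if }K\subset I.
\end{equation}
By (\ref{E:res}), restriction to $K$ defines a map $\pi:B\to F(K)$. The group $S_k$ acts on $B$ by changing the marking, and $\pi$ is equivariant. We put $\partial B=\pi^{-1}(\partial F(K))$.

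Every point of $B$ has exactly one representative outside the subspaces $\partial'F(S)$. To obtain it, prune the tree of any representative: keep the smallest subtree containing all the marks, collapse to a leaf each branch of it containing at most one mark, and order the new leaves by their least elements. The result is unchanged by the two moves (\ref{E:glue}), because the least element of a union is the least of the least elements.

Let $B_n\subset B$ be the image of the $F(S)$ with $|S|\leq n$. The previous paragraph shows that $B_n$ is obtained from $B_{n-1}$ by attaching $F(S)$ along $\partial'F(S)$, for the finitely many marked sets of cardinality $n$.

An essential face is sent by $\pi$ into $\partial F(K)$, by (\ref{E:res}). A point lying on no essential face is pruned to an interior point, so it is sent to the interior. Thus $\partial B$ is the image of the essential faces, and $B$ is obtained from $\partial B$ by attaching the $F(S)$ along their whole boundaries. Unions of faces can be triangulated, and $S_k$ permutes the marked sets freely. Hence $\partial B$ and the pair $(B,\partial B)$ are built from free $S_k$-cells.

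\begin{prop}\label{P:B}
For $2\leq d\leq\infty$, the maps $\pi:B\to F(K)$ and $\pi:\partial B\to\partial F(K)$ are weak equivalences.
\end{prop}

\begin{proof}
The case $d=\infty$ follows by passing to the union, so we assume that $d$ is finite. There are two steps.

\medskip
\noindent{\sl i) The fibre over an interior point.} Let $y$ be an interior point of $F(K)$, represented by a configuration $(y_1,\ldots,y_k)$. To a point $x\in F(S)$ over $y$ we associate the word $w(x)=(w_s)_{s\in S}$, written in the order of $S$, where $w_1=y_1$ and $w_2=y_2$ at the first two marks and
$$w_s=y_1+||y_2-y_1||\,\delta_{1s2}(x)\,\theta_{1s}(x)\in\R^d\cup\{\infty\}$$
for the other elements $s$. This word depends continuously on $x$. For $x$ in the interior, it is the configuration representing $x$ in which the marks sit at $y_1,\ldots,y_k$.

On a face with $|I\cap K|\leq1$ the letters indexed by $I$ coincide, and erasing all of them but the first gives the word of the factor in $F(S/I)$. On a face with $K\subset I$ the letters outside $I$ are $\infty$, and erasing them gives the word of the factor in $F(I)$. Hence $w$ induces a continuous map
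$$\pi^{-1}(y)\cap B_n\longrightarrow W\cap L_n.$$
A point over $y$ that is not in $\partial'F(S)$ is interior. Such points correspond bijectively to the reduced words containing all the $y_i$. So our map is a continuous bijection from a compact space to a Hausdorff space. It follows that $\pi^{-1}(y)\cong W$, which is weakly contractible by Proposition \ref{P:words}.

\medskip
\noindent{\sl ii) Homotopy pullbacks.} Let $Z\subset F(K)$ be either the point $y$ or the boundary. Call a space over $F(K)$ good if its part over $Z$ is a homotopy pullback along $Z\to F(K)$. By (F2), the spaces $F(S)$ and $\partial'F(S)$ are bundles over $F(K)$, so they are good. The inclusion $\partial'F(S)\subset F(S)$ is a cofibration, and so is its part over $Z$, since both are compact semi-algebraic pairs. Homotopy pullback preserves homotopy pushouts \cite{Mat} and sequential homotopy colimits. By induction each $B_n$ is good, and so is $B$.

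Taking $Z=\{y\}$ shows that the homotopy fibre of $\pi$ is weakly contractible. As $F(K)$ is connected, $\pi$ is a weak equivalence. Taking $Z=\partial F(K)$ shows that $\partial B\to\partial F(K)$ is a homotopy pullback of $\pi$, hence also a weak equivalence.
\end{proof}

\section{Shuffle morphisms out of the little discs operad}

\begin{thm}\label{T:main}
Let $2\leq d\leq\infty$ and let $\Q$ be a fibrant reduced operad. The forgetful map
$$\Map(F_d,\Q)\longrightarrow\Map_\sh(F_d,\Q)$$
is a weak equivalence.
\end{thm}

\begin{proof}
We write both spaces as limits of towers and compare the fibres, in three steps.

\medskip
\noindent{\sl i) The towers.} Let $X_k$ be the space of families of maps $f_{S,T}:F(S)\to\Q(T)$, indexed by the ordered sets $S$ and their subsets $T$ with $|T|\leq k$, which satisfy
\begin{align}
f_{S,T}(x)|_U&=f_{S,U}(x)\qquad\text{for }U\subset T,\label{E:R}\\
f_{S,T}(x\circ_Iy)&=f_{S/I,T/I}(x)\circ_{T\cap I}f_{I,T\cap I}(y).\label{E:C}
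\end{align}
A shuffle morphism $f$ gives such a family for every $k$, namely $f_{S,T}(x)=f(x)|_T$. It is recovered as $(f_{S,S})$. Hence $\Map_\sh(F,\Q)=\lim_k X_k$.

Let $Y_k$ be the space of families of maps $g_T:F(T)\to\Q(T)$, for finite sets with $|T|\leq k$, which commute with bijections, restrictions and compositions. Then $\Map(F,\Q)=\lim_kY_k$. The forgetful map is the limit of the maps $Y_k\to X_k$ given by $f_{S,T}(x)=g_T(x|_T)$. Since $\Q$ is reduced, $X_1$ and $Y_1$ are points.

\medskip
\noindent{\sl ii) The fibres.} Let $k\geq2$ and $f\in X_{k-1}$. We define two $S_k$-equivariant maps.

The first is $u_f:B\to M\Q(K)$, which sends $x\in F(S)$ to $(f_{S,T}(x))_{T\subsetneq K}$. It takes values in $M\Q(K)$ by (\ref{E:R}), and it respects the relations (\ref{E:glue}) by (\ref{E:C}).

The second is $v_f:\partial B\to\Q(K)$. Let $x\in F(S)$ be the composite of interior points $x_v\in F(S_v)$ along a tree, and let $K_v\subset S_v$ be the set of edges leading to a mark. If $x$ lies on an essential face, then $|K_v|<k$ for every $v$. We let $v_f(x)$ be the composite in $\Q$ of the elements $f_{S_v,K_v}(x_v)$. The vertices with $|K_v|\leq1$ contribute nothing, so $v_f$ respects (\ref{E:glue}). On an essential face $I$, repeated use of (\ref{E:C}) shows that $v_f$ is the right-hand side of (\ref{E:C}) for $T=K$. In particular $v_f$ is continuous. By (\ref{E:res}), (\ref{E:R}) and (\ref{E:C}) the following square commutes:
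\begin{equation}\label{E:square}
\vcenter{\xymatrix{\partial B\ar[r]^{v_f}\ar[d]&\Q(K)\ar[d]\\ B\ar[r]_{u_f}\ar@{-->}[ur]&M\Q(K)}}
\end{equation}

A collection of maps $f_{S,T}$ with $|T|=k$ is the same thing as an equivariant map to $\Q(K)$ from the disjoint union of the $F(S)$ over all marked sets. Relation (\ref{E:C}) for inessential $I$ says that this map factors through $B$. For essential $I$, it says that the map extends $v_f$. Relation (\ref{E:R}) says that it lifts $u_f$. So the extensions of $f$ to $X_k$ are the equivariant diagonals of (\ref{E:square}). Since $u_f$ and $v_f$ depend continuously on $f$, the map $X_k\to X_{k-1}$ is a pullback of
\begin{equation}\label{E:fib}
\Map^{S_k}(B,\Q(K))\longrightarrow\Map^{S_k}(\partial B,\Q(K))\underset{\Map^{S_k}(\partial B,M\Q(K))}{\times}\Map^{S_k}(B,M\Q(K)).
\end{equation}
This is a Serre fibration, because $(B,\partial B)$ is built from free cells and $\Q$ is fibrant.

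In the same way, $Y_k\to Y_{k-1}$ is a pullback of the analogue of (\ref{E:fib}) for the pair $(F(K),\partial F(K))$. For $g\in Y_{k-1}$, the map $u_g$ is given by the restrictions and the map $v_g$ by the compositions.

\medskip
\noindent{\sl iii) Comparison.} If $f\in X_{k-1}$ is the image of $g\in Y_{k-1}$, then $u_f=u_g\pi$ and $v_f=v_g\pi$, and the map between the fibres over $g$ and $f$ is precomposition with $\pi$. By Proposition \ref{P:B}, the maps $B\to F(K)$ and $\partial B\to\partial F(K)$ are weak equivalences between complexes of free $S_k$-cells. So they induce weak equivalences on all the mapping spaces in (\ref{E:fib}), and therefore on the fibres. By induction $Y_k\to X_k$ is a weak equivalence for every $k$. Both towers consist of Serre fibrations, so the map between their limits is a weak equivalence.
\end{proof}

Applying the theorem to a fibrant replacement of $F_e$ gives the following.

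\begin{cor}
For $2\leq d,e\leq\infty$, the derived space of morphisms from the little $d$-discs operad to the little $e$-discs operad is the same in reduced operads and in shuffle operads. In particular, so is the space of homotopy automorphisms of the little $d$-discs operad.
\end{cor}

The theorem is a property of the little discs operad rather than a formal one. If $F_d$ is replaced by the free reduced operad on one binary operation, the forgetful map becomes the map $x\mapsto(x,x\cdot(21))$ from $\Q(2)$ to $\Q(2)^2$.

\section{Infinite loop spaces}

\subsection{The shuffle operad of trees}
For a finite ordered set $S$, let $\T(S)$ be the space of rooted trees with set of leaves $S$, in which every vertex has at least two incoming edges and every internal edge has a length in $[0,1]$. An edge of length $0$ is contracted. Grafting along a new edge of length $1$ makes $\T$ a shuffle operad; it is the Boardman-Vogt resolution of the one-point operad.

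For $n\geq2$, the space $\T(n)$ is a finite cubical complex of dimension $n-2$. Let $\partial\T(n)$ be the subcomplex of trees having an edge of length $1$. It is the union of the images of the compositions, which intersect as in (F1). So $\T$ is a cofibrant shuffle operad. For $n\geq3$ the space $\T(n)$ is a cone on $\partial\T(n)$, which has the homotopy type of a wedge of spheres of dimension $n-3$ \cite{RW}. Hence
\begin{equation}\label{E:trees}
H_i(\T(n),\partial\T(n))=0\quad\text{for }i\neq n-2.
\end{equation}

The spaces $F_\infty(n)$ are contractible. So we can build, arity by arity, a morphism of shuffle operads $\T\to F_\infty$, and it is a weak equivalence.

\subsection{The recognition principle}
Let $X$ be a pointed CW complex. A \emph{tree structure} on $X$ is a sequence of maps $m_n:\T(n)\times X^n\to X$, $n\geq2$, satisfying two conditions.
\begin{itemize}
\item[(a)] If all the coordinates of $x$ other than $x_i$ are the base point, then $m_n(t;x)=x_i$.
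\item[(b)] The value of $m_n(t\circ_It';x)$ is obtained by applying $m_{|I|}(t';-)$ to the coordinates indexed by $I$, putting the result at the place of the least element of $I$, and applying $m_{n-|I|+1}(t;-)$.
\end{itemize}

\begin{thm}\label{T:loop}
The space of tree structures on $X$ is weakly equivalent to the space of $F_\infty$-algebra structures on $X$ whose unit is the base point. In particular, a connected CW complex with a tree structure has the homotopy type of an infinite loop space.
\end{thm}

\begin{proof}
Let $\Q_X(S)$ be the space of pointed maps $X^S\to X$ that restrict to the identity on each axis. These spaces form a reduced operad. For $|S|\geq2$, the space $M\Q_X(S)$ consists of the maps with the same property that are defined on the subcomplex of $X^S$ where some coordinate is the base point. Restriction to a subcomplex is a fibration, so $\Q_X$ is fibrant.

The $F_\infty$-algebra structures of the statement form the space $\Map(F_\infty,\Q_X)$, and the tree structures form the space $\Map_\sh(\T,\Q_X)$. In the sequence
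$$\Map(F_\infty,\Q_X)\longrightarrow\Map_\sh(F_\infty,\Q_X)\longrightarrow\Map_\sh(\T,\Q_X)$$
the first map is a weak equivalence by Theorem \ref{T:main}. So is the second, since $\T\to F_\infty$ is a weak equivalence of cofibrant shuffle operads. The last assertion follows from the recognition principle for $E_\infty$-spaces \cite{BV,May}.
\end{proof}

Thus $m_2$ is a product, and $m_3$ is a tripod of homotopies between $(x_1x_2)x_3$, $x_1(x_2x_3)$ and $(x_1x_3)x_2$. A commutativity homotopy is not among the data. It appears when $x_1$ is the base point.

\medskip

The construction of Section \ref{S:B} applies to $\T$ in place of $F$, and we denote the result by $B(\T)$. The gluing maps are projections of cubes. So $B(\T)$ is a CW complex, whose cells are the cubes of the $\T(S)$ lying in no inessential face, and $S_k$ permutes these cells freely.

\begin{prop}\label{P:BT}
The complex $B(\T)$ is contractible.
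\end{prop}

\begin{proof}
In $\T(S)$ and in $F_\infty(S)$, the same families of faces have a non-empty intersection, and these intersections are contractible. By the gluing lemma, $\T\to F_\infty$ induces weak equivalences between corresponding unions of faces. Applying the gluing lemma to the filtration by the $B_n$, we see that it induces a weak equivalence from $B(\T)$ to the space $B$ associated with $F_\infty$. By Proposition \ref{P:B}, the latter is weakly equivalent to $F_\infty(K)$, which is contractible.
\end{proof}

\section{Non-formality in positive characteristic}

In this section $2\leq d<\infty$, and $\kfield$ is a field of characteristic $p>0$. We denote by $C$ the dg operad of normalized singular chains of $F_d$ over $\kfield$, and by $H$ its homology. Recall that $H(n)$ is concentrated in the degrees $j(d-1)$ with $0\leq j\leq n-1$. We write $\epsilon$ for the augmentation of a chain complex of a space, and we put
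$$N=(p-1)(d-1).$$

\subsection{Formality of shuffle operads}
We say that $C$ is \emph{formal as a shuffle operad in arities at most $n$} if, after discarding the arities larger than $n$, it is joined to $H$ by a zig-zag of quasi-isomorphisms of dg shuffle operads.

The trees that index a free shuffle operad have no automorphisms, so freely adjoining an acyclic complex does not change the homology. Consequently the usual homotopical algebra holds over any field. We use that morphisms out of a cofibrant object can be transported along zig-zags of quasi-isomorphisms, that $C$ has a minimal model, and that the cobar-bar construction is a cofibrant resolution (see \cite{DK2}).

\begin{thm}\label{T:formal}
The chains of the little $d$-discs operad over $\kfield$ are formal as a shuffle operad in arities at most $n$ if and only if $n\leq(p-1)(d-1)+2$.
\end{thm}

\begin{proof}
In the first three steps we assume formality in arities at most $N+3$ and derive a contradiction. The fourth step proves the converse.

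\medskip
\noindent{\sl i) A morphism from the trees.} Let $A$ be the dg shuffle operad of cellular chains of $\T$. It is freely generated by the cubes that are not contained in $\partial\T$, and it is cofibrant. The augmentation gives a morphism $A\to H_0\subset H$. By formality we obtain a morphism $\varphi:A\to C$ in arities at most $N+3$ that is non-zero on $H_0$ in arity $2$.

Multiplying $\varphi$ in arity $m$ by $\lambda^{m-1}$, for a suitable $\lambda\in\kfield^*$, we can assume that $\epsilon\varphi=\epsilon$ in arity $2$. Then $\epsilon\varphi=\epsilon$ in every arity, because each vertex of $\T(m)$ is homologous to an iterated composite of the binary tree.

\medskip
\noindent{\sl ii) Extension to all arities.} Let $\bar C$ be the quotient of $C$ by the elements of degree larger than $N$ and the boundaries of degree $N$. It is a dg operad, and it inherits the restriction maps and the symmetric group actions. We extend the composite $A\to\bar C$, still denoted by $\varphi$, to all arities by induction.

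Let $m\geq N+4$. The morphism is already determined on the chains of $\partial\T(m)$. The obstruction to extending it over $\T(m)$ lies in
$$\prod_i\mathrm{Hom}\big(H_{i+1}(\T(m),\partial\T(m)),\,H_i(\bar C(m))\big).$$
By (\ref{E:trees}), only $i=m-3$ contributes. This factor is zero because $m-3>N$. So $\varphi$ extends, and it still satisfies $\epsilon\varphi=\epsilon$.

\medskip
\noindent{\sl iii) The symmetric group reappears.} Take $k=p$. For a marked set $S$, consider the chain map $A(S)\to\bar C(K)$ given by $x\mapsto\varphi(x)|_K$. By (\ref{E:res}) we have
$$\varphi(x\circ_Iy)|_K=\epsilon(y)\,\varphi(x)|_K\quad\text{if }|I\cap K|\leq1,\qquad\varphi(x\circ_Iy)|_K=\epsilon(x)\,\varphi(y)|_K\quad\text{if }K\subset I.$$
These are the relations that (\ref{E:glue}) imposes on cellular chains. So we get an $S_p$-equivariant chain map $P\to\bar C(K)$ preserving the augmentation, where $P$ is the cellular chain complex of $B(\T)$. By Proposition \ref{P:BT}, the complex $P$ is a free resolution of the trivial $\kfield[S_p]$-module.

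Since $H(K)$ vanishes above degree $N$, the projection $C(K)\to\bar C(K)$ is a surjective quasi-isomorphism. Hence our map lifts to an equivariant map $P\to C(K)$. The complex $C(K)$ is free over $\kfield[S_p]$, so there is also an equivariant map $C(K)\to P$ preserving the augmentation. The composite $P\to P$ is equivariantly homotopic to the identity. Taking coinvariants, we find that $H_*(S_p;\kfield)$ is a retract of $H_*(F(K)/S_p;\kfield)$. The first is non-zero in infinitely many degrees, whereas $F(K)/S_p$ is a compact manifold. This is a contradiction.

\medskip
\noindent{\sl iv) Formality in arities at most $N+2$.} This step adapts the weight argument of \cite{CH,BH}. By extension of scalars we can assume that $\kfield=\Fp$. Let $u$ be a generator of $\Fp^*$. By \cite[Theorem E and the discussion following it]{BH}, the dg operad $C$ has an automorphism, in the homotopy category, acting by $u^j$ on the homology in degree $j(d-1)$.

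Let $M$ be a minimal model of the shuffle operad $C$ in arities at most $N+2$. It is finite-dimensional, and the automorphism is represented by an automorphism $\alpha$ of $M$, which has finite order. Replacing $\alpha$ by its prime-to-$p$ part does not change its action on homology, and makes its eigenspaces direct summands of $M$.

The cobar-bar resolution of $H$ is generated by trees $t$ whose vertices are labelled by homogeneous elements of $H$ of arity at least $2$. Suppose that $t$ has $r$ vertices and that its labels have total degree $j(d-1)$. Then $t$ has degree $j(d-1)+r-1$, and $\partial t$ only involves trees with fewer vertices. We construct a morphism $\psi$ from this resolution to $M$ by induction on $r$, with $\psi(t)$ in the eigenspace of $u^j$.

For $r=1$ we choose representing cycles. For $r\geq2$, the obstruction to defining $\psi(t)$ is the class of $\psi(\partial t)$, which has degree $j(d-1)+r-2$ and lies in the eigenspace of $u^j$. It vanishes for $r=2$, by the definition of the compositions of $H$. For $r\geq3$, it can be non-zero only if $r-2=w(d-1)$ for some $w\geq1$ with $u^w=1$. In that case $r\geq N+2$, so $t$ has at least $N+3$ leaves, and such trees have been discarded. Hence $\psi$ exists. It induces the identity on homology, so it is a quasi-isomorphism.
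\end{proof}

\subsection{Conclusion}
The proof shows that the obstruction in arity $N+3$ only involves the product in $H_0(2)$. A morphism $A\to C$ preserving the augmentation exists in arities at most $N+2$, and for every choice of it the induced map
$$H_N(\partial\T(N+3))\longrightarrow H_N(F_d(N+3))$$
is non-zero. This map can be viewed as a higher Massey operadic product, in the spirit of \cite[Section 5]{Liv}.

The operations of the Swiss-cheese operad with closed output form the little discs operad. Hence the Swiss-cheese operad is not formal as a coloured shuffle operad, in any dimension $d\geq2$ and any positive characteristic.

The method stops short of planar operads at a definite point. With compositions along intervals only, two equal letters of a word cancel only when they are adjacent, and the identity $ww=w$ is lost. Accordingly the planar analogue of Theorem \ref{T:main} is false: a planar morphism out of $F_\infty$ is merely an $A_\infty$-structure.

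\end{document}
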